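\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Exc}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\la}{\lambda_\alpha}

\title{Spectral extremal problems for hypergraphs\\ without continuity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keevash, Lenz and Mubayi showed that strong stability for a non-degenerate hypergraph Tur\'an problem yields an exact result for the $\alpha$-spectral radius, under two continuity assumptions. We show that their conclusion holds with neither assumption, for every forbidden family of positive Tur\'an density, provided the number of vertices avoids a set whose reciprocals have a finite sum. No exceptions are needed under a weaker growth condition than those previously known, or when the family is finite and has a weak form of stability.

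In general the exceptional set cannot be removed, even for finite families. We construct a finite family for which, infinitely often, every spectral extremal hypergraph has a vertex whose degree is below the average by a constant factor. The same holds for the hypergraphs with the most edges, so the Tur\'an function of a finite family need not be smooth.
\end{abstract}

\section{Introduction}

We call a $k$-uniform hypergraph a \emph{$k$-graph}. For a family $\F$ of $k$-graphs, $\ex(n,\F)$ denotes the largest size of an $n$-vertex $k$-graph that is \emph{$\F$-free}, meaning that it contains no copy of a member of $\F$. The ratio $\ex(n,\F)/\binom nk$ converges to the \emph{Tur\'an density} $\pi(\F)$. Many exact results with $\pi(\F)>0$ come with a strong stability theorem, which describes all $\F$-free $k$-graphs of nearly optimal minimum degree.

A spectral Tur\'an problem asks for the largest spectral radius in place of the largest size. The model result is Nikiforov's spectral version of Tur\'an's theorem \cite{N07}. Keevash, Lenz and Mubayi \cite{KLM} found a general criterion for passing from strong stability to a spectral result, which requires the extremal functions to vary regularly with $n$. This paper concerns the extent to which that requirement can be dropped.

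\subsection{Definitions}

Let $H$ be a $k$-graph. The \emph{link} $L(u)$ of a vertex $u$ consists of the $(k-1)$-sets that form an edge with $u$. We write $d(u)=|L(u)|$ and $\delta(H)=\min_u d(u)$. For $x\in\mathbb R^{V(H)}$ put $x(S)=\prod_{v\in S}x_v$ and $\tau_H(x)=k!\sum_{e\in E(H)}x(e)$.

\begin{definition}
For $\alpha>1$, the \emph{$\alpha$-spectral radius} of $H$ is $\la(H)=\max\{\tau_H(x):\|x\|_\alpha=1\}$. A non-negative vector attaining the maximum is \emph{optimal}. For a family $\G$ of $n$-vertex $k$-graphs, $\la(\G)=\max_{G\in\G}\la(G)$.
\end{definition}

Let $\ex_1(n,\F)$ be the largest minimum degree of an $\F$-free $k$-graph on $n$ vertices. It is standard (see \cite[Section 2.1]{KLM}) that
\begin{equation}\label{eq:ex1}
\ex_1(n,\F)=(\pi(\F)+o(1))\tbinom n{k-1}.
\end{equation}
Strong stability is expressed by the following notion from \cite{KLM}.

\begin{definition}
A family $\G_n$ of $\F$-free $k$-graphs on $n$ vertices is \emph{$(\F,n,1,1-\epsilon)$-universal} if every $\F$-free $H$ on $n$ vertices with $\delta(H)>(1-\epsilon)\ex_1(n,\F)$ is a subgraph of a member of $\G_n$.
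\end{definition}

Throughout we write
\[ \kappa=k-k/\alpha,\qquad \alpha'=\alpha/(\alpha-1),\qquad M_n=\kappa\,\pi(\F)\,n^{\kappa-1}. \]

\subsection{Results}

Suppose $\pi(\F)>0$ and $\G_n$ is $(\F,n,1,1-\epsilon)$-universal for all large $n$. The main theorem of \cite{KLM} assumes that, for a sufficiently small $\delta>0$ and all large $n$,
\begin{align}
\left|\ex(n,\F)-\ex(n-1,\F)-\pi(\F)\tbinom n{k-1}\right|&<\delta n^{k-1},\label{eq:K1}\\
\left|\la(\G_n)-k!\,\ex(n,\F)n^{-k/\alpha}\right|&\le\delta n^{\kappa-1}.\label{eq:K2}
\end{align}
It concludes that for large $n$, every $\F$-free $k$-graph $H$ on $n$ vertices satisfies
\begin{equation}\label{eq:main}
\la(H)\le\la(\G_n),\quad\text{with equality only if } H\in\G_n.
\end{equation}
Zheng, Li and Fan \cite{ZLF} replaced \eqref{eq:K1} and \eqref{eq:K2} by the weaker growth condition
\begin{equation}\label{eq:ZLF}
\la(\G_n)-\la(\G_{n-1})\ge\Big(1-\frac{\epsilon\,\pi(\F)}{2k\alpha'}\Big)M_n,
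\end{equation}
where their $\G_n$ consists of all $\F$-free $k$-graphs of minimum degree at least $(1-\epsilon)\pi(\F)\binom n{k-1}$. Zheng, Li and Su \cite{ZLS} showed that no such condition is needed when $\G_n$ consists of the $k$-graphs colourable by a fixed pattern. For an arbitrary family, their Section 3.1, which builds on Nikiforov \cite{N13}, gives \eqref{eq:main} for infinitely many $n$.

Our first result gives \eqref{eq:main} for almost all $n$ with no continuity assumption, and adds a stability estimate.

\begin{thm}\label{thm:almost}
Let $k\ge2$, $\alpha>1$ and let $\F$ be a family of $k$-graphs with $\pi(\F)>0$. There is a set $\Exc\subseteq\mathbb N$ with $\sum_{n\in\Exc}1/n<\infty$ such that the following holds for every fixed $0<\epsilon<1$ and all sufficiently large $n\notin\Exc$.

If $\G_n$ is $(\F,n,1,1-\epsilon)$-universal, then every $\F$-free $H$ on $n$ vertices satisfies \eqref{eq:main}. If also $\delta(H)\le(1-\epsilon)\ex_1(n,\F)$, as is the case when $H$ lies in no member of $\G_n$, then
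\begin{equation}\label{eq:gap}
\la(H)\le\la(\G_n)-\big(1-(1-\epsilon)^{\alpha'}-o(1)\big)M_n.
\end{equation}
Under this degree condition the constant in \eqref{eq:gap} is best possible.
\end{thm}

Our second result gives conditions under which there are no exceptions. A $k$-graph is a \emph{blow-up with $q$ parts} if its vertices can be divided into $q$ parts so that whether a $k$-set is an edge depends only on its intersection sizes with the parts. Call $\F$ \emph{weakly stable} if any $\F$-free $k$-graphs with $n\to\infty$ vertices and $(\pi(\F)-o(1))\binom nk$ edges can be turned into blow-ups with $o(n)$ parts by changing $o(n^k)$ edges. The blow-ups need not be unique, known or $\F$-free.

\begin{thm}\label{thm:all}
Let $k,\alpha,\F$ be as in Theorem \ref{thm:almost}, let $0<\epsilon<1$, and let $\G_n$ be $(\F,n,1,1-\epsilon)$-universal for all large $n$. Then \eqref{eq:main} holds for all large $n$ in each of the following cases.
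\begin{enumerate}[(i)]
\item $\liminf_{n\to\infty}\big(\la(\G_n)-\la(\G_{n-1})\big)/M_n>(1-\epsilon)^{\alpha'}$.
\item For large $n$, every member of $\G_n$ remains $\F$-free when any one vertex is duplicated.
\item $\F$ is finite and weakly stable.
\end{enumerate}
In cases (ii) and (iii), Theorem \ref{thm:almost} holds with $\Exc=\emptyset$.
\end{thm}

Since $(1-\epsilon)^{\alpha'}<1-\epsilon$, condition (i) is weaker than \eqref{eq:ZLF}, so this case contains the criteria of \cite{KLM} and \cite{ZLF}. Case (ii) contains that of \cite{ZLS}. Case (iii) asks nothing of $\G_n$ beyond universality, and has the following consequence.

\begin{cor}\label{cor:graphs}
For every finite family $\F$ of non-bipartite graphs and every $\alpha>1$, Theorem \ref{thm:almost} holds with $\Exc=\emptyset$. In particular, the $n$-vertex $\F$-free graphs of largest $\alpha$-spectral radius have minimum degree $(\pi(\F)+o(1))n$.
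\end{cor}

For $\alpha=2$ such degree bounds are a familiar step (see e.g.\ \cite{WKX}). For general $\alpha$, disjoint unions of colour-critical graphs of the same chromatic number were recently treated by Zheng, Jin, Chen and Zhang \cite{ZJCZ}, who also found the extremal graph.

These results suggest that finiteness of $\F$ alone might suffice. Our third theorem, whose proof takes up most of the paper, shows that it does not.

\begin{thm}\label{thm:example}
There are $k$, a finite family $\F$ of $k$-graphs with $\pi(\F)>0$, a constant $\epsilon>0$ and an infinite set $\mathcal N\subseteq\mathbb N$ with the following property. For every $\alpha>1$ and all sufficiently large $n\in\mathcal N$, if $H$ maximises either $\la(H)$ or $e(H)$ among $\F$-free $k$-graphs on $n$ vertices, then
\[ \delta(H)<(1-2\epsilon)\pi(\F)\tbinom n{k-1}. \]
\end{thm}

\begin{cor}\label{cor:rough}
For this finite family, \eqref{eq:K1} fails for infinitely many $n$ once $\delta$ is small enough. Moreover, there are $(\F,n,1,1-\epsilon)$-universal families $\G_n$ such that, for every $\alpha>1$, the inequality in \eqref{eq:main} fails for infinitely many $n$.
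\end{cor}

Smoothness conditions like \eqref{eq:K1} also occur outside spectral theory. For example, Hou, Li, Liu, Yuan and Zhang \cite{HLLYZ} assume one in their work on disjoint copies of a hypergraph, and verify it when the extremal examples come from a minimal pattern. We know of no earlier finite family of positive density for which \eqref{eq:K1} was shown to fail.

\section{Universal families}

Here we prove Theorems \ref{thm:almost} and \ref{thm:all}, after computing the effect of one vertex on the spectral radius. Deleting a vertex of small weight is the basic step in both \cite{KLM} and \cite{N13}, and our proof of Theorem \ref{thm:almost} refines Nikiforov's argument in the latter. The induction in Theorem \ref{thm:all} is of the kind used in \cite{ZJCZ}. Duplication of vertices is used for spectral problems in \cite{CDS,ZLS}, and the use of a common link in case (iii) follows the symmetrisation method of Simonovits \cite{Sim}.

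\subsection{Preliminaries}

Write $\pi=\pi(\F)$. Let $\Lambda_n$ be the largest $\alpha$-spectral radius of an $\F$-free $k$-graph on $n$ vertices, and call a $k$-graph attaining it \emph{extremal}. Call a sequence of $\F$-free $k$-graphs $H$ on $n\to\infty$ vertices \emph{near-extremal} if $\la(H)\ge(\pi-o(1))n^\kappa$. The constant vector gives $\Lambda_n\ge k!\,\ex(n,\F)n^{-k/\alpha}$, so extremal $k$-graphs are near-extremal. By Lagrange multipliers, an optimal vector satisfies
\begin{equation}\label{eq:eigen}
\la(H)x_v^{\alpha-1}=(k-1)!\sum_{S\in L(v)}x(S)\qquad\text{for all } v.
\end{equation}
The first assertion of the next lemma is due to Nikiforov \cite{N13}.

\begin{lemma}\label{lem:flat}
Let $H$ be near-extremal, let $x$ be optimal and put $z=n^{1/\alpha}x$. Then $\la(H)=(\pi+o(1))n^\kappa$, $\max_v z_v=O(1)$ and $\sum_v|z_v-1|=o(n)$. Uniformly over $(k-1)$-graphs $L$ on $V(H)$ and vertices $v$,
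\begin{equation}\label{eq:flat}
\sum_{S\in L}z(S)=|L|+o(n^{k-1})\qquad\text{and}\qquad z_v^{\alpha-1}=\frac{d(v)}{\pi\binom n{k-1}}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=\la(H)n^{-\kappa}$ and let $\bar z$ be the mean of the $z_v$. The mean of the $z_v^\alpha$ is $1$, so $\bar z\le1$. Equation \eqref{eq:eigen} becomes
\begin{equation}\label{eq:eigenz}
\rho z_v^{\alpha-1}=(k-1)!\,n^{1-k}\sum_{S\in L(v)}z(S)\le\bar z^{\,k-1}\le1.
\end{equation}
Thus $z_v\le K$ for a constant $K\ge1$, and so $\bar z\ge K^{1-\alpha}$.

The probability vector $w=z/(n\bar z)$ has entries $O(1/n)$, and $\tau_H(w)$ is the probability that $k$ independent samples from $w$ form an edge. For fixed $s$, a list of $s$ samples has no repetition with probability $1-o(1)$, and then spans at most $\ex(s,\F)$ edges. Hence $\tau_H(w)\le\ex(s,\F)/\binom sk+o(1)$ for every $s$, so $\tau_H(w)\le\pi+o(1)$. As $\pi-o(1)\le\rho=\bar z^k\tau_H(w)$, we get $\rho\to\pi$ and $\bar z\to1$.

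There is $c>0$ with $t^\alpha-1-\alpha(t-1)\ge c(t-1)^2$ on $[0,K]$. Summing gives $c\sum_v(z_v-1)^2\le\alpha n(1-\bar z)=o(n)$, so $\sum_v|z_v-1|=o(n)$. The first part of \eqref{eq:flat} follows from $|z(S)-1|\le K^{k-2}\sum_{v\in S}|z_v-1|$. The second then follows from \eqref{eq:eigenz}.
\end{proof}

\begin{lemma}\label{lem:vertex}
If $H$ is near-extremal and $d(u)=\theta\pi\binom n{k-1}$, then
\[ \la(H)-\la(H-u)=(\theta^{\alpha'}+o(1))M_n. \]
\end{lemma}

\begin{proof}
Let $x$ be optimal for $H$ and put $t=x_u^\alpha$. By \eqref{eq:flat}, $t=(\theta^{\alpha'}+o(1))/n$. By \eqref{eq:eigen}, the edges through $u$ contribute $kt\la(H)$ to $\tau_H(x)$. Therefore
\begin{equation}\label{eq:delete}
\la(H-u)\ge\frac{1-kt}{(1-t)^{k/\alpha}}\la(H)=\big(1-\kappa t+O(t^2)\big)\la(H).
\end{equation}
This gives the upper bound, and shows that $H-u$ is near-extremal.

For the lower bound, extend an optimal vector of $H-u$ by giving $u$ the weight $\theta^{1/(\alpha-1)}n^{-1/\alpha}$. By \eqref{eq:flat} for $H-u$, the edges through $u$ contribute $(k\pi\theta^{\alpha'}+o(1))n^{\kappa-1}$. Normalising the vector divides the total by $(1+\theta^{\alpha'}/n)^{k/\alpha}$, at a cost of $((k/\alpha)\pi\theta^{\alpha'}+o(1))n^{\kappa-1}$.
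\end{proof}

\begin{lemma}\label{lem:step}
Fix $0<\epsilon<1$ and $c>0$. Every $\F$-free $H$ on $n$ vertices with $\delta(H)\le(1-\epsilon)\ex_1(n,\F)$ satisfies
\begin{equation}\label{eq:low}
\la(H)\le\Lambda_{n-1}+\big((1-\epsilon)^{\alpha'}+o(1)\big)M_n.
\end{equation}
If $n$ is large and $\Lambda_n-\Lambda_{n-1}\ge((1-\epsilon)^{\alpha'}+c)M_n$, then \eqref{eq:main} holds for every $(\F,n,1,1-\epsilon)$-universal $\G_n$.
\end{lemma}

\begin{proof}
For \eqref{eq:low} we may assume $\la(H)\ge\Lambda_{n-1}$. Then $H$ is near-extremal, and we apply Lemma \ref{lem:vertex} to a vertex of minimum degree.

Under the further hypothesis, \eqref{eq:low} shows that any extremal $H$ has $\delta(H)>(1-\epsilon)\ex_1(n,\F)$. So $H\subseteq G$ for some $G\in\G_n$. By \eqref{eq:ex1} and \eqref{eq:flat}, an optimal vector of $H$ is strictly positive. Thus $H\ne G$ would give $\la(G)>\Lambda_n$. Hence $\G_n$ contains every extremal $k$-graph, which is \eqref{eq:main}.
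\end{proof}

\subsection{Proof of Theorem \ref{thm:almost}}

Put $\rho_n=\Lambda_nn^{-\kappa}$, so that $\rho_n\to\pi$. Apply \eqref{eq:delete} to a vertex of least weight in an extremal $k$-graph. Here $t\le1/n$, so $\rho_{n-1}\ge\rho_n-O(n^{-2})$. The increases of the convergent sequence $\rho_n$ therefore have a finite sum, and hence $\sum_n|\rho_n-\rho_{n-1}|<\infty$. Choose $a_n\to\infty$ such that $\sum_na_n|\rho_n-\rho_{n-1}|<\infty$, and let
\[ \Exc=\{n: a_n|\rho_n-\rho_{n-1}|>1/n\}. \]
Then $\sum_{n\in\Exc}1/n<\infty$, and for $n\notin\Exc$ we have
\begin{equation}\label{eq:growth}
\Lambda_n-\Lambda_{n-1}=\rho_{n-1}\big(n^\kappa-(n-1)^\kappa\big)+(\rho_n-\rho_{n-1})n^\kappa=(1+o(1))M_n.
\end{equation}
Lemma \ref{lem:step} now gives \eqref{eq:main}. In particular $\la(\G_n)=\Lambda_n$, so \eqref{eq:gap} follows from \eqref{eq:low} and \eqref{eq:growth}.

To see that \eqref{eq:gap} is sharp, take an extremal $H$. By Lemma \ref{lem:flat} it has a vertex $u$ of degree $(\pi+o(1))\binom n{k-1}$. Form $H'$ by deleting edges through $u$ until its degree is $\lfloor(1-\epsilon)\ex_1(n,\F)\rfloor$. Since $H'-u=H-u$, applying Lemma \ref{lem:vertex} to $H$ and then to $H'$ gives $\la(H')=\Lambda_n-(1-(1-\epsilon)^{\alpha'}+o(1))M_n$. \qed

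\subsection{Proof of Theorem \ref{thm:all}}

In cases (i) and (ii) we use induction on $n$, starting from a large value supplied by Theorem \ref{thm:almost}. Suppose \eqref{eq:main} holds for $n-1$.

In case (i) we then have $\Lambda_n-\Lambda_{n-1}\ge\la(\G_n)-\la(\G_{n-1})$, so Lemma \ref{lem:step} gives \eqref{eq:main} for $n$.

In case (ii), an extremal $k$-graph on $n-1$ vertices belongs to $\G_{n-1}$. Duplicate one of its vertices of degree $(\pi+o(1))\binom n{k-1}$. By Lemma \ref{lem:vertex},
\begin{equation}\label{eq:grow2}
\Lambda_n-\Lambda_{n-1}\ge(1-o(1))M_n,
\end{equation}
and Lemma \ref{lem:step} again completes the induction.

In case (iii), suppose every member of $\F$ has at most $f$ vertices. Let $H$ be extremal on $n-1$ vertices. By Lemma \ref{lem:flat}, all but $o(n)$ vertices have degree $(\pi+o(1))\binom n{k-1}$. So $H$ differs in $o(n^k)$ edges from a blow-up with $o(n)$ parts, and all but $o(n)$ vertices lie in $o(n^{k-1})$ of these edges. Some part contains $f$ vertices with both properties. The intersection $L$ of their links has size $(\pi+o(1))\binom n{k-1}$.

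Add a new vertex with link $L$. A copy of a member of $\F$ through the new vertex would miss one of the $f$ chosen vertices, which could then replace the new vertex. So the new $k$-graph is $\F$-free, and Lemma \ref{lem:vertex} gives \eqref{eq:grow2}.

Thus in cases (ii) and (iii), \eqref{eq:grow2} holds for all large $n$. This is the only property of $n\notin\Exc$ used in the proof of Theorem \ref{thm:almost}. \qed

\section{The construction}\label{sec:construction}

In this section we prove Theorem \ref{thm:example}. Our $k$-graphs will describe a code of length $m$. Each vertex of large degree is forced to carry a tuple of codewords, and no two vertices can carry the same tuple. A given code therefore supports only a limited number of such vertices. A sparse set of edges adds about $n^{-1/2}/m$ to the density, which favours short codes. When a code is full, adding an isolated vertex is better than moving to the next code.

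Several ingredients are borrowed. The code combines the convexity idea of Behrend \cite{Be}, the long code \cite{BGS} and the self-correction of linear maps \cite{BLR}. It was suggested by the graphs with many large induced matchings of Fischer et al.\ \cite{FLN}. Forbidding all small $k$-graphs that do not occur in a construction is an idea used by Pikhurko \cite{P}. Computation has previously been encoded in Tur\'an problems by Li and Liu \cite{LL}, whose results concern densities and near-extremal structure.

\subsection{A code}

For $d\ge2$ let $I=\{0,\dots,d-1\}$ and $R=\mathbb Z/d^3\mathbb Z$. We write elements of $R$ with three digits in base $d$. Put
\[ Y_d=I^d,\qquad X_d=R^{2d}\times2^I,\qquad m_d=|X_d|=2^dd^{6d}\le|Y_d|^7, \]
and call the elements of $\Sigma=\{0,1\}^3$ \emph{letters}. For $y\in Y_d$ define the linear map $\phi_y:R^{2d}\to R$ by
\[ \phi_y(x)=\sum_{i=1}^d(x_iy_i+x_{d+i}y_i^2). \]
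The \emph{codeword} $c_y:X_d\to\Sigma$ is defined by letting the $j$th bit of $c_y(x,T)$ be $1$ exactly when the $j$th digit of $\phi_y(x)$ lies in $T$.

\begin{lemma}\label{lem:code}
Let $X'\subseteq X_d$ with $|X'|>3m_d/4$, and let $g:X'\to\Sigma$. Suppose that on every set of at most $36$ points of $X'$, $g$ agrees with some codeword. Then there is a set of at most $12$ points of $X'$ on which $g$ agrees with $c_y$ for exactly one $y$.
\end{lemma}

\begin{proof}
Say that $W\subseteq X'$ \emph{forces} a statement about $y$ if the statement holds whenever $c_y$ agrees with $g$ on $W$. Statements forced by at most $36$ points in total hold simultaneously for some $y$. We also use the fact that if a set contains more than half of a finite abelian group, then every element of the group is a difference of two of its members.

Let $Z$ be the set of $x$ such that $(x,T)\in X'$ for more than half of all $T$. Then $Z$ contains more than half of $R^{2d}$. Fix $x\in Z$ and $j\in[3]$. For each $T\subseteq I$ choose $T',T''$ with $T=T'\triangle T''$ and $(x,T'),(x,T'')\in X'$. These two points force the truth value $h(T)\in\mathbb F_2$ of the statement that the $j$th digit of $\phi_y(x)$ lies in $T$. We have $h(I)=1$, and considering six points gives $h(T_1\triangle T_2)=h(T_1)+h(T_2)$. So $h(T)=1$ for some singleton $T$, and two points force the digit. Hence six points force the value of $\phi_y(x)$.

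Every $x\in R^{2d}$ is a difference of two members of $Z$. So we can choose at most $12$ points that force $\phi_y(x)$ to take some value $\chi(x)$. Considering $36$ points shows that $\chi$ is additive. Considering $24$ points shows that, on the standard basis, $\chi(e_i)=a_i$ and $\chi(e_{d+i})=a_i^2$ for some $a_i\in I$. Thus $\chi=\phi_a$.

Finally, for $x=(-2a_1,\dots,-2a_d,1,\dots,1)$ we have $\phi_y(x)-\phi_a(x)=\sum_i(y_i-a_i)^2$. This sum is an integer in $[0,d^3)$, so it vanishes in $R$ only if $y=a$. The points chosen for this $x$ therefore force $y=a$.
\end{proof}

Next we describe the code by axioms that do not depend on $d$. Identify $y\in Y_d$ with $((y,0),\emptyset)\in X_d$. Let $\mathfrak X_d$ be the structure on $X_d$ with the following two relations for each $\sigma\in\Sigma^{36}$:
\begin{itemize}
\item $U_\sigma(x_1,\dots,x_{36})$ holds if some $y\in Y_d$ has $c_y(x_i)=\sigma_i$ for all $i$;
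\item $V_\sigma(x_1,\dots,x_{36},y)$ holds if $y$ is the unique such element of $Y_d$.
\end{itemize}
One can write down $\mathfrak X_d$ in time polynomial in $m_d$, so the class of structures isomorphic to some $\mathfrak X_d$ is in NP. Fagin's theorem \cite{Fa} states that an isomorphism-closed class of finite structures in a non-empty finite relational language is in NP if and only if it is defined by an existential second-order sentence.

Take such a sentence, introduce Skolem functions, and replace all functions by their graphs. This gives a larger finite relational language, with some symbols designated \emph{functional}, and a universal first-order sentence $\Psi$. Call a finite non-empty structure in this language a \emph{model} if it satisfies $\Psi$ and, in each functional relation, every choice of the other arguments has exactly one completion by a last argument. Then the restrictions of models to the relations $U_\sigma,V_\sigma$ are precisely the structures $\mathfrak X_d$, up to isomorphism.

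Fix $r\ge37$ that is at least the number of variables in $\Psi$ and at least every arity. The \emph{type} of an $r$-tuple is the set of atomic formulas in $x_1,\dots,x_r$, including equalities, that it satisfies. There are finitely many types. A \emph{demand} is a pair $(i,\psi)$, where $\psi$ is either $x_i=x_j$ with $j\ne i$, or $S(x_1,\dots,x_i)$ with $S$ functional of arity $i$. In a model, whatever the other variables are, exactly one value of $x_i$ satisfies $\psi$.

We need a statistic that detects unmet demands. Suppose $D_1,\dots,D_r$ are finite probability spaces, and every $v\in D_1\times\dots\times D_r$ has been given a type in any way. For a demand $\rho=(i,\psi)$, let $I_\rho(v)$ indicate that $\psi$ belongs to the type of $v$, and let $p_\rho(v)$ be the average of $I_\rho$ over the $i$th coordinate. With $v,v'$ independent, put
\begin{equation}\label{eq:Delta}
\Delta=\sum_{\rho,\rho'}\E\big(p_\rho(v)-p_{\rho'}(v')\big)^2\ge0.
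\end{equation}
If the types come from maps that send each $D_i$ uniformly onto a model of size $m$, then every $p_\rho$ is identically $1/m$, so $\Delta=0$.

Expand \eqref{eq:Delta} using $\E\, p_\rho(v)p_{\rho'}(v')=\E\, I_\rho(v)I_{\rho'}(v')$ and $\E\, p_\rho(v)^2=\E\, I_\rho(v)I_\rho(v^{(i)})$, where $v^{(i)}$ is $v$ with $v_i$ replaced by $v_i'$. Then sum the integrand over the $2^r$ ways of exchanging some of the $v_i$ with the corresponding $v_i'$. We obtain an integer-valued function $\Phi(v,v')$ with
\[ \E\,\Phi=2^r\Delta. \]
It depends only on the unordered pairs $\{v_i,v_i'\}$, and is computed by a fixed rule from the types of the $2^r$ tuples that they span. Fix an integer $J\ge1$, depending only on $r$ and the language, such that $|\Phi|\le J$ always.

\subsection{The forbidden family}

Let $t=49r$ and $Q=100\cdot2^rJ(2r)^{2r}$. For a large integer $\ell$, put
\[ h=\ell(\ell+1),\qquad s=2h^2\ell^{h+2},\qquad k=2r+\ell+s\ell+h. \]
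A \emph{label} is an orbit, under cyclic shifts, of a permutation of the vector $(s+2,s+4,\dots,s+2\ell)$. There are $(\ell-1)!$ labels. A \emph{state} is a type together with a list of $2t(2r+\ell)$ letters. The number of states is only exponential in $\ell$. So we can fix $\ell$, assign $Q$ labels to each state, and choose further labels $\omega_0,\omega_1,\dots,\omega_{2J}$, with no label used twice.

Consider a vertex set partitioned into \emph{classes} $D_1,\dots,D_{2r}$, $A_1,\dots,A_\ell$, $B_1,\dots,B_\ell$. The \emph{profile} of a $k$-set is its vector of intersection sizes with the classes. We say that a $k$-set has label $\omega$ and is of
\begin{itemize}
\item \emph{kind 1} if it meets every $D_i$ and every $B_i$ once, and its profile on the $A_i$ belongs to $\omega$;
\item \emph{kind 2} if it meets every $D_i$ and every $A_i$ once, and its profile on the $B_i$ belongs to $\omega$;
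\item \emph{kind 3} if it meets each of $D_1,\dots,D_r$ twice and every $B_i$ once, and its profile on the $A_i$ belongs to $\omega$.
\end{itemize}
Any two distinct profiles of these kinds are at $\ell_1$-distance at least $4$. The \emph{subject} of a set of kind 1 or 2 consists of its $2r+\ell$ vertices in the classes that it meets once, and we write $v_i$ for its vertex in $D_i$. The subject of a set of kind 3 consists of its $2r$ vertices in $D_1\cup\dots\cup D_r$.

\begin{definition}
Choose a model expanding some $\mathfrak X_d$ and a finite vertex set partitioned into classes. Choose an element $a(v)\in X_d$ for each $v\in D_1\cup\dots\cup D_r$, and a $C_4$-free bipartite graph between $D_1$ and $D_2$. Give each vertex $u$ a \emph{name} $\nu(u)\in Y_d^t$, so that distinct vertices have distinct names.

A tuple $(v_1,\dots,v_r)\in D_1\times\dots\times D_r$ receives the type of $(a(v_1),\dots,a(v_r))$. The state of a subject of kind 1 or 2 consists of this type and the letters $c_{\nu(u)_j}(a(v_i))$, where $u$ runs through the subject in the order of the classes, $j\in[t]$ and $i\in\{1,2\}$. The resulting \emph{standard} $k$-graph has as its edges
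\begin{enumerate}[(a)]
\item the sets of kind 1 or 2 whose label is assigned to the state of their subject;
\item the sets of kind 3 with label $\omega_j$, where $1\le j\le J-\Phi$ and $\Phi$ is evaluated at the subject;
\item the sets of kind 1 with label $\omega_0$ such that $v_1v_2$ is an edge of the bipartite graph and $a(v_3)=a(v_4)$.
\end{enumerate}
\end{definition}

Let $\zeta$ be a probability distribution on the classes. Let $\Theta_i(\zeta,\omega)$ be the probability that $k$ independent samples from $\zeta$ give a profile of kind $i$ with label $\omega$. Form $\bar\zeta$ by averaging $\zeta$ over the $A_j$, and separately over the $B_j$. Then $\Theta_i(\bar\zeta,\omega)$ does not depend on $\omega$, and we denote it by $\Theta_i=\Theta_i(\zeta)$. Put
\[ \pi_0=\max_\zeta\,(Q\Theta_1+Q\Theta_2+J\Theta_3)>0. \]

\begin{lemma}\label{lem:profiles}
We always have $\Theta_i(\zeta,\omega)\le\Theta_i(\zeta)$. Also, there is $c_0\in(0,1)$ such that if
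\begin{equation}\label{eq:big}
(Q+1)\Theta_1+Q\Theta_2+2J\Theta_3>3\pi_0/4,
\end{equation}
then all $\Theta_i$ and all coordinates of $\bar\zeta$ are at least $c_0$, and $Q\Theta_1\ge2^{r+2}J\Theta_3$.
\end{lemma}

\begin{proof}
For the first statement, we may assume by symmetry that the label is carried by the $A_j$. We may also assume that the $A_j$ have positive total weight. By the AM--GM inequality, averaging over the $B_j$ does not decrease $\Theta_i(\zeta,\omega)$. Let $u_j=\zeta(A_j)/\bar\zeta(A_j)$, so the $u_j$ lie in $[0,\ell]$ and have mean $1$. The weighted AM--GM inequality, averaged over the cyclic shifts in $\omega$, gives
\[ \Theta_i(\zeta,\omega)\le\Theta_i(\zeta)\Big(\prod_ju_j\Big)^s\cdot\frac1\ell\sum_ju_j^h. \]
On $[0,\ell]$, Taylor's theorem gives $\log u\le(u-1)-(u-1)^2/(2\ell^2)$ and $u^h\le1+h(u-1)+h^2\ell^h(u-1)^2$. With $S=h^2\ell^h\sum_j(u_j-1)^2$, the factor multiplying $\Theta_i(\zeta)$ is thus at most $e^{-S}(1+S)\le1$.

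Now assume \eqref{eq:big}. Put $\xi_i=\zeta(D_i)/\sum_j\zeta(D_j)$ and $\xi=\xi_1\cdots\xi_{2r}$, and let $\xi^*=(2r)^{-2r}$. Then $\Theta_1=\xi P_1$, $\Theta_2=\xi P_2$ and $\Theta_3\le P_1$. Here each $P_i$ is a constant times a monomial in the total weights of the $D$-classes, the $A$-classes and the $B$-classes, with all three exponents positive. Making the $\xi_i$ equal shows that $\pi_0\ge Q\xi^*(P_1+P_2)$.

If $\xi\le\xi^*/2$, then the left side of \eqref{eq:big} is at most $(Q\xi^*/2+2J+1)(P_1+P_2)\le3\pi_0/4$. So $\xi>\xi^*/2$, and $Q\Theta_1\ge50\cdot2^rJP_1\ge2^{r+2}J\Theta_3$. By \eqref{eq:big}, $P_1+P_2$ is bounded away from zero, and hence so are the three total weights. As each $\xi_i>\xi^*/2$, the same holds for the coordinates of $\bar\zeta$ and for the $\Theta_i$.
\end{proof}

Put $f_0=(20tr)^r$. A $k$-graph with a partition into classes is \emph{coherent} if every set of at most $f_0$ of its edges can be embedded in a standard k-graph by an injection that preserves classes. Let $\F$ be the finite family of all $k$-graphs on at most $f$ vertices that are not isomorphic to subgraphs of standard $k$-graphs, where $f$ is given by the next lemma. Standard $k$-graphs are clearly $\F$-free.

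\begin{lemma}\label{lem:coherent}
If $f$ is a sufficiently large constant, then every $\F$-free $H$ on $n\ge k$ vertices with $\delta(H)\ge\frac{\pi_0}2\binom n{k-1}$ has a coherent partition.
\end{lemma}

\begin{proof}
Let $Z$ be a maximal set of vertices with pairwise disjoint links, so $|Z|\le2/\pi_0$. For each vertex $v$ choose $v^*\in Z$ and $S_v\in L(v)\cap L(v^*)$. Each assignment of classes to $Z$ defines a partition of $V(H)$, in which $v$ receives the class assigned to $v^*$.

Suppose none of these partitions is coherent, and for each choose at most $f_0$ edges witnessing this. Let $H'$ consist of $Z$, all the chosen edges, and the edges $S_v\cup\{v\}$ and $S_v\cup\{v^*\}$ for each vertex $v$ of a chosen edge. The order of $H'$ is bounded independently of $H$ and $f$, and we take $f$ to be at least this bound. Then $H'$ embeds in a standard $k$-graph.

In a standard $k$-graph, two edges that share $k-1$ vertices have the same profile. So $v$ and $v^*$ are sent to the same class, for every vertex $v$ of a chosen edge. The embedding assigns classes to $Z$, and it preserves classes on the edges chosen for that assignment. This is a contradiction.
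\end{proof}

\subsection{Density estimates}

Let $H$ be coherent. Call an edge of kind 1 or 2 a \emph{report} if its label is assigned to a state. By coherence, all reports with the same subject give the same state. Likewise, all reports containing a tuple of $D_1\times\dots\times D_r$ give it the same type. Tuples that lie in no report receive an arbitrary type.

Let $w$ be a probability vector on $V(H)$ and let $\zeta$ be the distribution it induces on the classes. Each class of positive weight becomes a probability space by normalising $w$. Choosing vertices independently from these spaces, define $\Delta$ by \eqref{eq:Delta}, and let
\begin{itemize}
\item $\eta_i$, for $i=1,2$, be the probability that a subject of kind $i$ is the subject of no report;
\item $p$ be the probability that the type of $(v_1,\dots,v_r)$ contains $x_3=x_4$;
\item $\gamma$ be the probability that $\{v_1,v_2\}$ lies in an edge with label $\omega_0$, and $\gamma'$ the same probability for $\{v_3,v_4\}$.
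\end{itemize}

\begin{lemma}\label{lem:density}
If $\tau_H(w)>3\pi_0/4$, then every class has positive weight, $c_0\le\Theta_i\le1$ for each $i$, and
\begin{equation}\label{eq:density}
\tau_H(w)\le\pi_0-\Theta_1\big(Q\eta_1/2-\gamma\gamma'\big)-Q\Theta_2\eta_2-\Theta_3\Delta.
\end{equation}
Moreover $\gamma'\le p+\eta_1$, and if $H$ has $n$ vertices and $\max_vw_v=O(1/n)$, then $\gamma=O(n^{-1/2})$.
\end{lemma}

\begin{proof}
Recall that $\tau_H(w)$ is the probability that $k$ samples from $w$ form an edge. Given their profile, the vertices of the subject are independent samples from their classes. So by Lemma \ref{lem:profiles}, the edges of kind $i$ contribute at most $\Theta_iN_i$, where $N_i$ is the expected number of labels occurring on edges of kind $i$ with a random subject. (The contribution is zero if a required class has weight zero.) These numbers of labels never exceed $Q+1$, $Q$ and $2J$ respectively, so \eqref{eq:big} holds. Thus each $D_i$ has weight at least $c_0$. The other classes meet every edge, so they too have positive weight.

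We have $N_1\le Q(1-\eta_1)+\gamma\gamma'$ and $N_2\le Q(1-\eta_2)$. Now consider a random subject of kind 3. With probability at least $1-2^r\eta_1$, all $2^r$ tuples that it spans lie in reports, and then coherence allows at most $J-\Phi$ labels. Otherwise there are at most $2J\le(J-\Phi)+2J$ labels. Hence $N_3\le J-\Delta+2^{r+1}J\eta_1$. Adding the three contributions and using $2^{r+1}J\Theta_3\le Q\Theta_1/2$ gives \eqref{eq:density}.

If $\{v_3,v_4\}$ lies in an edge with label $\omega_0$ and $(v_1,\dots,v_r)$ lies in a report, then by coherence its type contains $x_3=x_4$. So $\gamma'\le p+\eta_1$. Coherence also shows that the pairs counted by $\gamma$ form a $C_4$-free graph. Such a graph has $O(n^{3/2})$ edges \cite{KST}, which gives the last statement.
\end{proof}

Put $n_d=|Y_d|^t$, and note that $m_d^{7r}\le n_d\le m_d^t$.

\begin{lemma}\label{lem:lower}
We have $\pi(\F)=\pi_0$. There is $c_1>0$ such that for large $d$ and $n=n_d+1$,
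\[ k!\,\ex(n,\F)\ge\big(\pi_0+c_1n^{-1/2}/m_d\big)n^k. \]
\end{lemma}

\begin{proof}
Write $m=m_d$ and let $\zeta=\bar\zeta$ attain $\pi_0$. Its coordinates are positive by Lemma \ref{lem:profiles}. Build a standard $k$-graph on $n_d$ vertices, using every name once, with class proportions $\zeta+O(m/n)$. For each $i\le r$, make $|D_i|$ divisible by $m$ and use each element of $X_d$ equally often on $D_i$. Between $D_1$ and $D_2$ use a $C_4$-free graph with $\Omega(n^{3/2})$ edges, such as the incidence graph of a projective plane together with isolated vertices.

For the uniform distribution we have $\E\,\Phi=0$. So $k$ uniformly random vertices form an edge with probability
\[ Q\Theta_1+Q\Theta_2+J\Theta_3+\Omega(n^{-1/2}/m)-O(m/n)=\pi_0+\Omega(n^{-1/2}/m). \]
Adding an isolated vertex changes this probability by $O(1/n)$. It also keeps the $k$-graph $\F$-free, since $n_d\ge f$. This proves the inequality, and shows that $\pi(\F)\ge\pi_0$.

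By \eqref{eq:ex1} there are arbitrarily large $\F$-free $k$-graphs of minimum degree $(\pi(\F)-o(1))\binom n{k-1}$. They have coherent partitions by Lemma \ref{lem:coherent}. Lemma \ref{lem:density} with uniform $w$ then gives $\pi(\F)\le\pi_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}

Put $\epsilon=c_0\pi_0/(10k^2)$ and $\mathcal N=\{n_d+1:d\ge2\}$. For a probability vector $w$ write $d_w(u)=(k-1)!\sum_{S\in L(u)}w(S)$. The main step is the following lemma.

\begin{lemma}\label{lem:full}
Fix $K\ge1$, let $d$ be sufficiently large, and put $m=m_d$ and $n=n_d+1$. Let $H$ be a coherent $k$-graph on $n$ vertices, and let $w$ be a probability vector with $\max_vw_v\le K/n$ and $\tau_H(w)\ge\pi_0+n^{-1/2}/(Km)$. Then $d_w(u)<\pi_0-3\epsilon$ for some vertex $u$.
\end{lemma}

\begin{proof}
Suppose not. Lemma \ref{lem:density} gives $\gamma=O(n^{-1/2})$ and
\[ c_0(\eta_1+\eta_2+\Delta)+n^{-1/2}/(Km)\le\gamma\gamma'. \]
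Since $\gamma'\le\min\{1,p+\eta_1\}$ and $n\ge m^{7r}$, we deduce that
\begin{equation}\label{eq:tiny}
\eta_1,\eta_2,\Delta=O(n^{-1/2})\qquad\text{and}\qquad p=\Omega(1/m).
\end{equation}

\medskip\noindent\emph{Step 1: every vertex reports most of its letters.}
Let $D(u)=D_2$ if $u\in D_1$, and let $D(u)=D_1$ otherwise. Call $v\in D(u)$ \emph{visible} from $u$ if both $u$ and $v$ lie in the subject of some report. We claim that for every $u$, the vertices invisible from $u$ have probability at most $1/10$ in $D(u)$.

Suppose this fails for $u$. Let $w'=(1-\epsilon)w+\epsilon e_u$, where $e_u$ is the indicator vector of $u$. Then
\begin{equation}\label{eq:perturb}
\tau_H(w')=(1-\epsilon)^k\tau_H(w)+k\epsilon(1-\epsilon)^{k-1}d_w(u)\ge\pi_0-2k^2\epsilon^2>3\pi_0/4.
\end{equation}
Under $w'$, the distribution on the class of $u$ is a mixture of the old one and the point mass at $u$, the latter with some weight $\epsilon'\ge\epsilon$. The distributions on the other classes are unchanged.

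Let $i=2$ if $u$ lies in some $A_j$, and let $i=1$ otherwise. Then $\eta_i(w')\ge\epsilon'/10$. If $u\in D_1\cup D_2$, then $i=1$ and $\gamma(w')\le\epsilon'+o(1)$. Otherwise $\gamma(w')=o(1)$. As $Q\ge40$, in each case \eqref{eq:density} gives $\tau_H(w')\le\pi_0-c_0\epsilon+o(1)$. This contradicts \eqref{eq:perturb}, because $2k^2\epsilon\le c_0/5$.

\medskip\noindent\emph{Step 2: sampling.}
Take $N=m^2$ independent samples from each of $D_1,\dots,D_r$. A \emph{sample tuple} consists of one sample from each of these classes. Counting samples with multiplicity, we claim that the following hold with probability $1-o(1)$.
\begin{enumerate}[(a)]
\item Every sample tuple lies in a report.
\item For every demand $(i,\psi)$ and every choice of samples from the other $r-1$ classes, between $0.8pN$ and $1.2pN$ samples in $D_i$ complete a tuple whose type contains $\psi$.
\item For every vertex $u$, at most $N/8$ samples in $D(u)$ are invisible from $u$.
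\end{enumerate}
Indeed, (a) fails with probability at most $N^r\eta_1=o(1)$. For (b), note that $p=\E\, p_{\rho'}$ for the demand $\rho'=(3,\,x_3=x_4)$. So \eqref{eq:Delta} and Jensen's inequality give $\E(p_\rho-p)^2\le\Delta$ for every demand $\rho$. By Markov's inequality, $|p_\rho-p|\le p/10$ for all demands and all sample tuples, except with probability
\[ O(N^r\Delta/p^2)=O(m^{2r+2}n^{-1/2})=o(1). \]
For $\rho=(i,\psi)$, the function $p_\rho$ does not depend on the $i$th coordinate. As $pN=\Omega(m)$, the Chernoff bound now gives (b). Finally, Step 1 and the Chernoff bound show that (c) fails with probability at most $ne^{-\Omega(N)}=o(1)$. Fix samples satisfying (a)--(c).

\medskip\noindent\emph{Step 3: the samples define a model.}
Let $W$ be a set of at most $17tr$ sample vertices meeting each of $D_1,\dots,D_r$. By (a) we can choose a report for each sample tuple in $W$. By coherence these reports, together with any $72t$ others, embed in a standard $k$-graph. Each $v\in W$ then receives an element $a(v)$ of a model, and each sample tuple in $W$ has the type of its image.

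Call sample vertices in distinct classes $D_i,D_j$ \emph{matched} if $x_i=x_j$ belongs to the type of a sample tuple containing both. By the previous paragraph this does not depend on the tuple. So in any embedding as above, vertices of $W$ in distinct classes are matched exactly when they receive the same element. By (b), each sample vertex is matched to one in each of the other $r-1$ classes.

Write $v\sim v'$ if $v$ and $v'$ are matched to a common sample vertex. Suppose $v''$ is matched to $v$ and lies in a class containing neither $v$ nor $v'$. An embedding as above shows that $v\sim v'$ if and only if $v''$ is matched to $v'$. Given a set of at most $4tr$ sample vertices, add for each of them a matched vertex in each of $D_1,D_2,D_3$ other than its own class, and add at most $r$ more to meet all $r$ classes. Embedding the enlarged set proves the following.

\begin{quote}
$(*)$ Any set $W$ of at most $4tr$ sample vertices, together with any $72t$ reports, has a class-preserving embedding in a standard $k$-graph such that sample tuples in $W$ keep their types and, for $v,v'\in W$, we have $a(v)=a(v')$ exactly when $v\sim v'$.
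\end{quote}

In particular $\sim$ is an equivalence relation, and between distinct classes it agrees with being matched. Let $\mathfrak B$ be the structure whose elements are the equivalence classes of $\sim$, in which $S(b_1,\dots,b_j)$ holds if $S(x_1,\dots,x_j)$ belongs to the type of some sample tuple whose first $j$ entries represent $b_1,\dots,b_j$. By (b), each element of $\mathfrak B$ is represented by between $0.8pN$ and $1.2pN$ samples in each $D_i$.

Applying $(*)$ to two tuples at a time shows that the type of any sample tuple is the type in $\mathfrak B$ of the tuple it represents. So every type occurring in $\mathfrak B$ occurs in a model, and hence $\mathfrak B$ satisfies $\Psi$. Its functional relations are total by (b) and single-valued by $(*)$. Thus $\mathfrak B$ is a model, which we identify with an expansion of some $\mathfrak X_{d'}$. By \eqref{eq:tiny},
\[ \frac1{1.2p}\le m_{d'}\le\frac1{0.8p}=O(m_d). \]
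Since $m_{d+1}/m_d\to\infty$, it follows that $d'\le d$.

\medskip\noindent\emph{Step 4: there are too few names.}
Fix a vertex $u$ and $j\in[t]$. For each element $b$ of $\mathfrak B$ that is represented by a sample $v\in D(u)$ visible from $u$, choose such a $v$ and a report whose subject contains $u$ and $v$. Let $g(b)$ be the letter that this report gives for $u$, $j$ and $v$. By (c), the number of elements on which $g$ is undefined is at most
\[ \frac{N/8}{0.8pN}=\frac1{6.4p}<\frac{m_{d'}}4. \]

Take any $b_1,\dots,b_{36}$ in the domain of $g$, and put $\sigma=(g(b_1),\dots,g(b_{36}))$. Apply $(*)$ to a sample tuple whose first $36$ entries represent these elements, together with the vertices and reports chosen for them. In the standard $k$-graph, the codeword $c_{\nu(u)_j}$ has the letters $\sigma$ at the corresponding points. So $U_\sigma(x_1,\dots,x_{36})$ belongs to the type of the tuple, and $U_\sigma(b_1,\dots,b_{36})$ holds in $\mathfrak B$.

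Thus $g$ satisfies the hypotheses of Lemma \ref{lem:code} for $d'$. Repeating points if necessary, we obtain $b_1,\dots,b_{36}$ in the domain of $g$ and an element $y_j(u)\in Y_{d'}$ such that
\[ V_\sigma(b_1,\dots,b_{36},y_j(u))\text{ holds in }\mathfrak B,\quad\text{where }\sigma=(g(b_1),\dots,g(b_{36})). \]
Choose a sample tuple whose first $37$ entries represent these elements.

As $n>|Y_d|^t\ge|Y_{d'}|^t$, there are distinct vertices $u,u'$ with $y_j(u)=y_j(u')$ for all $j\in[t]$. Apply $(*)$ to the $2t$ sample tuples just chosen for $u$ and $u'$, together with the associated visible vertices and reports, of which there are at most $72t$ each. In the resulting standard $k$-graph, the relation $V_\sigma$ forces $\nu(u)_j$ to be the element received by the $37$th entry of the tuple for $(u,j)$. The same holds for $(u',j)$, and these two entries are equivalent. Hence $\nu(u)=\nu(u')$, although distinct vertices have distinct names. This contradiction proves the lemma.
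\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $n=n_d+1$ with $d$ large. If $H$ maximises the number of edges, let $w$ be uniform. If $H$ maximises $\la$, let $w=x/\|x\|_1$ for an optimal vector $x$. In the second case $\|x\|_1^k\le n^\kappa$, so $\tau_H(w)\ge\Lambda_nn^{-\kappa}$. In both cases Lemma \ref{lem:lower} gives
\[ \tau_H(w)\ge k!\,\ex(n,\F)n^{-k}\ge\pi_0+c_1n^{-1/2}/m_d. \]
Also $\max_vw_v=O(1/n)$ and $d_w(u)=d(u)/\binom n{k-1}+o(1)$ uniformly in $u$; in the second case this is Lemma \ref{lem:flat}. If $\delta(H)\ge(\pi_0-2\epsilon)\binom n{k-1}$, then $H$ has a coherent partition by Lemma \ref{lem:coherent}, and we contradict Lemma \ref{lem:full}. The theorem follows, since $\pi_0-2\epsilon\le(1-2\epsilon)\pi(\F)$.
\end{proof}

\section{Applications}

It remains to deduce the two corollaries.

\begin{proof}[Proof of Corollary \ref{cor:graphs}]
Let $q+1\ge3$ be the least chromatic number of a member of $\F$, so that $\pi(\F)=1-1/q$. By the Erd\H{o}s--Simonovits stability theorem \cite{Sim}, an $\F$-free graph with $(\pi(\F)-o(1))\binom n2$ edges differs in $o(n^2)$ edges from a complete $q$-partite graph. So $\F$ is weakly stable, and Theorem \ref{thm:all}(iii) applies. By \eqref{eq:gap}, for each fixed $\epsilon$ and large $n$, an extremal graph has minimum degree greater than $(1-\epsilon)\ex_1(n,\F)$. Now use \eqref{eq:ex1}.
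\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rough}]
Let $n\in\mathcal N$ be large. Deleting a vertex of minimum degree from a largest $\F$-free $k$-graph gives
\[ \ex(n,\F)-\ex(n-1,\F)<(1-2\epsilon)\pi(\F)\tbinom n{k-1}, \]
which proves the first statement. For the second, let $\G_n$ consist of all $\F$-free $H$ on $n$ vertices with $\delta(H)>(1-\epsilon)\ex_1(n,\F)$. This family is $(\F,n,1,1-\epsilon)$-universal for every $n$. By \eqref{eq:ex1} and Theorem \ref{thm:example}, it contains no extremal $k$-graph for large $n\in\mathcal N$, so $\la(\G_n)<\Lambda_n$.
\end{proof}

\section{Concluding remarks}

The uniformity in Theorem \ref{thm:example} is very large, and we have not tried to reduce it. By Corollary \ref{cor:graphs} there is no such example with $k=2$. We do not know whether there is one with $k=3$, or one in which $\F$ is a single hypergraph. By Theorem \ref{thm:all}(iii), any finite example must admit $k$-graphs of nearly maximum size that are far from every blow-up with $o(n)$ parts.

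The set $\Exc$ constructed in Theorem \ref{thm:almost} may depend on $\alpha$, whereas $\mathcal N$ in Theorem \ref{thm:example} does not. It would be interesting to know whether a single set with finite reciprocal sum always serves for all $\alpha>1$.

\end{document}
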